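\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sect}[1]{\bigskip\begin{center}\Large #1\end{center}}

\begin{document}

\begin{center}
\Large Which Hamiltonian Foliations on Riemann Surfaces\\ Have a Transversal Canonical Basis?
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract. Novikov and Levitt proved that a flow on a closed oriented surface has a Transversal Canonical Basis of cycles (TCB) if its zeros are nondegenerate saddles and it has no periodic trajectories and no saddle connections. We give a necessary and sufficient condition for Hamiltonian foliations, with no genericity assumption. For every holomorphic 1-form we compute exactly how much of a canonical basis can be made transversal to the foliation defined by its real part. The answer depends only on the connected component of the stratum. There are three obstructions to a TCB: a zero of order at least $g$, the spin parity, and hyperellipticity. We also extend the Novikov--Levitt theorem to non-Hamiltonian flows with sources, sinks, periodic trajectories and saddle connections.}

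\bigskip

{\bf Introduction.} A linear flow on the torus is transversal to two closed geodesics that form a basis of cycles. Cutting along them gives a parallelogram on which the whole flow can be seen. Novikov \cite{N} proposed to study flows on a closed oriented surface $V$ of genus $g$ in the same way, by cutting along a canonical basis of closed transversals. Theorem 2 of \cite{N} says that such a basis exists if all zeros are nondegenerate saddles and there are no periodic trajectories and no saddle connections. The proof for general $g$ is due to Levitt and rests on his pants decomposition \cite{L}.

\medskip
{\bf Question: Exactly which foliations have such a basis? When it does not exist, how many of its cycles can be transversal?}

\medskip
{\bf Definitions.}

a. As in \cite{N}, a foliation belongs to the class $T^k$, $0\le k\le g$, if there are simple closed transversals $a_1,\dots,a_g,b_1,\dots,b_k$ with connected complement, such that $a_j$ crosses $b_j$ transversally at one point for $j\le k$ and there are no other intersections. Transversals always avoid the zeros. For $k=g$ the curves form a {\bf Transversal Canonical Basis}. Clearly $T^g\subset T^{g-1}\subset\dots\subset T^0$.

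b. A nonzero holomorphic 1-form $\omega$ defines a flat metric, with local coordinates in which $\omega=dx+i\,dy$. Its Hamiltonian foliation $\re\omega=0$ consists of the vertical lines. We denote by $\nu(\omega)$ the largest $k$ such that this foliation belongs to $T^k$.

c. The {\bf stratum} $\HH(m_1,\dots,m_n)$ is the moduli space of forms whose zeros have orders $m_i$, where $\sum m_i=2g-2$. For a smooth closed curve $c$ avoiding the zeros, $\ind c$ is the number of turns made by $\omega(\dot c)$. A transversal has index $0$. If all $m_i$ are even, the {\bf parity}
\begin{equation}\label{par}
\varphi(\omega)=\sum_{j=1}^g(\ind a_j+1)(\ind b_j+1)\pmod 2
\end{equation}
does not depend on the canonical basis and is constant on the components of the stratum.

\medskip
We use the classification of Kontsevich and Zorich \cite{KZ}. In each genus $g\ge2$ there are two {\bf hyperelliptic components}, $\HH^{hyp}(2g-2)$ and $\HH^{hyp}(g-1,g-1)$. They consist of the forms on hyperelliptic curves whose single zero is fixed, or whose two zeros are exchanged, by the involution. For $g=2$ there are no other components. For $g\ge 3$, any other component is determined by the orders $m_i$ and, when these are all even, by the parity. For $g=3$ this parity is always odd. For $g\ge4$ both parities occur, and $\HH^{even}(2g-2)$ denotes the non-hyperelliptic even component of $\HH(2g-2)$.

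Consider the following conditions on $\omega$.
\begin{itemize}
\item[(A)] Every zero has order at most $g-1$.
\item[(B)] If all zeros have even order, then $\varphi(\omega)\equiv g\pmod 2$.
\item[(C)] If $g\ge3$, then $\omega$ does not lie in a hyperelliptic component.
\end{itemize}

\begin{thm}\label{main}
For every nonzero holomorphic 1-form on a compact Riemann surface of genus $g\ge2$,
$$
\nu(\omega)=\begin{cases}
1&\text{on }\HH^{hyp}(2g-2),\\
2&\text{on }\HH^{hyp}(g-1,g-1),\\
g-2&\text{on }\HH^{even}(2g-2),\ g\ge4,\\
g&\text{on any other component where {\rm(A)} and {\rm(B)} hold},\\
g-1&\text{on all remaining components}.
\end{cases}
$$
In particular, the foliation $\re\omega=0$ has a Transversal Canonical Basis if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\end{thm}

The last assertion is trivially true for $g=1$. No assumption is made on the dynamics: the foliation may have saddle connections or be completely periodic. Thus a form with simple zeros always has a TCB, and a form with a single zero never has one.

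Theorem \ref{main} is proved in Sections 1--4. In Section 5 we deduce the criterion for an arbitrary closed 1-form with centers and saddles of any order (Theorem \ref{ham}). In Section 6 we treat flows that need not preserve a measure (Theorem \ref{diss}). That result contains Theorem 2 of \cite{N}.

\begin{rem}\rm
We know of no earlier result on the existence of a TCB beyond \cite{N}. The realization of curves as cores of cylinders is studied in \cite{CS,ABC}; there the surface may be chosen, whereas here the foliation is prescribed. Several of our tools come from the theory of strata. The invariance in Theorem \ref{inv} reflects the density of weak unstable leaves of the Teichm\"uller flow \cite[Theorem 1.5]{SSWY}. We give a direct proof, because Section 6 needs a refinement. The gluing in Lemma \ref{model} follows the basic domains of Boissy \cite{B}. After this gluing, (A) becomes the known obstruction to vanishing residues in genus zero; see Gendron and Tahar \cite{GT}, whose results also contain Lemma \ref{rat}. For a single zero it goes back to Eisenbud and Harris \cite{EH}. Degenerations like the one in Lemma \ref{leg}, and their parities, occur in the description of the principal boundary \cite{EMZ,CC}. The surgeries of Section 4 come from \cite{KZ,EMZ}.
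\end{rem}

\sect{Section 1. Examples: Hyperelliptic Curves, Rational Functions and Legendre Polynomials.}

The first example is the one in Lemma 1 of \cite{N}, with polynomials of odd degree also allowed.

\begin{lem}\label{hypex}
The component $\HH^{hyp}(2g-2)$ contains a form of class $T^1$, and $\HH^{hyp}(g-1,g-1)$ contains a form of class $T^2$.
\end{lem}

Proof. Take $w^2=\prod_{j=1}^N(z-z_j)$ with real $z_1<\dots<z_N$, where $N=2g+1$ or $2g+2$, and let $\omega=(1+i)\,dz/w$. The zeros lie over $z=\infty$. The preimage $c_j$ of $[z_j,z_{j+1}]$ is a smooth closed curve on which $dz/w$ is real or purely imaginary, so it is a transversal. Consecutive curves cross once, and the others are disjoint. Take $c_2,c_4,\dots,c_{2g}$ as the $a$-cycles. Take $c_1$, and also $c_{2g+1}$ when $N=2g+2$, as the $b$-cycles. \hfill$\square$

\medskip
{\bf Definition.} For fixed $g$, a {\bf spherical form of type $k$} is a meromorphic 1-form on the Riemann sphere whose poles are $k$ double poles with zero residue and $g-k$ pairs of simple poles with opposite residues.

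\begin{lem}\label{close}
If a spherical form $\eta$ of type $k$ has zeros of orders $m_1,\dots,m_n$, then $\HH(m_1,\dots,m_n)$ contains a form of class $T^k$.
\end{lem}

Proof. Near a double pole, the coordinate $\int\eta$ identifies a punctured neighborhood with the exterior of a disc in the plane. Remove the exterior of a large square and glue the opposite sides of the square. The sides become a pair $a_j,b_j$, and the corners become one regular point. Near a simple pole the surface is a half-infinite cylinder. For each pair of simple poles, truncate the two cylinders along closed geodesics and glue these geodesics by a translation. The seam is a curve $a_j$. We obtain a holomorphic form in genus $g$ with the same zeros. After multiplication by a generic constant, none of the curves is vertical. \hfill$\square$

\begin{lem}\label{rat}
Let $m_1+m_2+m_3=2g-2$ and $0\le m_i\le g-1$. There is a spherical form of type $g$ whose zeros have the orders $m_i$ (an order $0$ is omitted).
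\end{lem}

Proof. In the symmetric group on $g$ letters take the cycles
$$\sigma_1=(1,2,\dots,m_1+1),\qquad \sigma_2=(g,g-1,\dots,g-m_2).$$
Since $m_1+m_2\ge g-1$, their supports overlap and cover all the letters. The product $\sigma_2\sigma_1$ fixes the letters $g-m_2,\dots,m_1$ and cyclically permutes the remaining $m_3+1$ letters
$$1,\dots,g-m_2-1,\ g,g-1,\dots,m_1+1 .$$
Riemann's existence theorem gives a connected cover $f$ of the sphere, of degree $g$, with this monodromy around three finite points. By the Riemann--Hurwitz formula it has genus zero. It has $g$ simple poles, so $\eta=df$ is the required form. \hfill$\square$

\begin{lem}\label{leg}
Up to a M\"obius transformation and a constant factor, there is exactly one spherical form of type $g-1$ with a single zero. It is
$$\eta=\frac{dt}{(1-t^2)P(t)^2},$$
where $P$ is the Legendre polynomial of degree $g-1$.
\end{lem}

Proof. We use the classical argument of Stieltjes. Put the simple poles at $\pm1$ and the zero at $\infty$. Then $\eta=dt/((1-t^2)Q^2)$, where $Q$ has degree $g-1$ and simple roots different from $\pm1$. The residue at a root of $Q$ vanishes exactly when $(1-t^2)Q''-2tQ'$ vanishes there. Hence all these residues vanish exactly when $Q$ divides this polynomial. Comparing leading coefficients, this means
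$$(1-t^2)Q''-2tQ'+g(g-1)Q=0 .$$
The polynomial solutions are the multiples of $P$. Conversely, $P$ has $g-1$ simple roots in $(-1,1)$, and the residues at $\pm1$ are then opposite by the residue theorem. \hfill$\square$

\sect{Section 2. Invariance along a Component.}

A {\bf transversal system} is a finite collection of simple closed transversals which meet one another only in transversal double points. A {\bf copy} of it is its image under an orientation-preserving homeomorphism that carries zeros to zeros of the same order. In this section we allow marked points and count them as zeros of order $0$.

\begin{thm}\label{inv}
Let $\CC$ be a connected component of a stratum. If some $\omega_0\in\CC$ has a transversal system $\Gamma$, then every $\omega\in\CC$ has a transversal system which is a copy of $\Gamma$. In particular, $\nu$ is constant on $\CC$.
\end{thm}

We compare nearby forms in the usual way. Triangulate a flat surface by saddle connections. Every nearby form in the stratum is obtained by slightly changing the triangles. The resulting piecewise affine homeomorphism has all its linear parts close to the identity. To transport a system, we first put it in general position with respect to the edges, then apply this map, and finally round the corners.

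\begin{lem}\label{dense}
Under the hypothesis of Theorem \ref{inv}, a dense set of forms in $\CC$ has the following property. For every $R>0$ there is a copy of $\Gamma$ along which $|dy|<dx$, and which misses all horizontal segments of length at most $R$ issuing from the zeros.
\end{lem}

Proof. Normalize the area to be $1$, and orient the curves of $\Gamma$ so that $dx>0$. By the comparison above, there are a neighborhood $\mathcal O$ of $\omega_0$ and constants $M,\delta>0$ such that every form in $\mathcal O$ has a copy of $\Gamma$ with $|dy|\le M\,dx$, lying at distance more than $\delta$ from the zeros.

Let $G_t$ be the Teichm\"uller flow $(x,y)\mapsto(e^{-t}x,e^ty)$. On the unit area locus of $\CC$ it is ergodic for a finite invariant measure of full support \cite{M,V1,V2}. So, for almost every $\omega$, we have $G_t\omega\in\mathcal O$ for arbitrarily large $t$. View the copy of $\Gamma$ on $G_t\omega$ in the coordinates of $\omega$. It satisfies $|dy|\le Me^{-2t}dx$, and it misses the horizontal segments of length at most $\delta e^t$ issuing from the zeros. It remains to take $t$ large. \hfill$\square$

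\medskip
Proof of Theorem \ref{inv}. Let $\omega\in\CC$ be arbitrary. Choose $\omega'$ in the dense set of Lemma \ref{dense}, so close to $\omega$ that the linear parts of the comparison map from $\omega'$ to $\omega$ send the cone $|dy|<dx$ into the half-plane $dx>0$. Transport the copy of $\Gamma$ from $\omega'$ to $\omega$. The resulting curves satisfy $dx>0$, so they are transversals. \hfill$\square$

\sect{Section 3. The Obstructions.}

First we reverse the construction of Lemma \ref{close}. Let $\bar V$ be the planar surface obtained by cutting $V$ along the curves in the definition of $T^k$.

\begin{lem}\label{model}
If $\omega$ belongs to the class $T^k$, then $(\bar V,\omega)$ embeds in the sphere with a spherical form $\eta$ of type $k$, and $\eta$ has no zeros outside $\bar V$.
\end{lem}

Proof. Orient all the curves so that $x$ increases along them.

A boundary circle coming from one side of an unpaired curve $a_j$ develops into the graph of a function $y=F(x)$. This graph is invariant under translation by the period $\oint_{a_j}\omega$. The surface $\bar V$ lies locally on one side of it. Attach the region on the other side, taken modulo the translation. This is a half-infinite cylinder. The two sides of $a_j$ give two simple poles with opposite residues.

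The boundary circle coming from a pair $a_j,b_j$ consists of the two paths $a_jb_j$ and $b_ja_j$. They develop into the graphs of two functions $F_+,F_-$ over the same interval, with common endpoints. The surface $\bar V$ lies locally below the graph of $F_+$ and above that of $F_-$. (The graphs may cross, which does no harm.) Continue both functions by constants to the whole line. Take the regions $y\ge F_+$ and $y\le F_-$ in two separate planes, glue them along the two horizontal rays, and attach the result to $\bar V$ along the two paths. Each of the four corners of $\bar V$ is completed to the angle $2\pi$. Outside a compact set, the attached piece is the exterior of a disc in the plane. It therefore gives a double pole with zero residue.

Every attached piece is a punctured disc, so filling in the punctures gives a sphere. \hfill$\square$

\begin{lem}\label{obs}
{\rm(i)} A form of class $T^g$ satisfies {\rm(A)} and {\rm(B)}.

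{\rm(ii)} A form of class $T^{g-1}$ with a single zero has odd parity.
\end{lem}

Proof. (i) The form $\eta$ of Lemma \ref{model} has no residues. Hence $\eta=df$ for a rational function $f$ with $g$ simple poles. At a zero of order $m$ the local degree of $f$ is $m+1$, so $m+1\le g$. Condition (B) follows from (\ref{par}), since all the indices vanish.

(ii) A shear $y\mapsto y+cx$ changes neither the foliation nor the parity, so we may assume that the period of $a_g$ is real. Complete the basis by a curve $b_g$ which is vertical near its crossing with $a_g$. In $\bar V$ it becomes an arc. Prolong this arc by vertical rays in the two attached cylinders. By Lemmas \ref{model} and \ref{leg}, we obtain a simple arc $\gamma$ from $t=-1$ to $t=1$, avoiding $\infty$ and the roots of $P$. Along it, $\eta(\dot\gamma)$ rotates by $2\pi\ind b_g$.

Write $\eta=\mathrm{const}\cdot P^{-2}du$, where $du=dt/(1-t^2)$. The form $du$ makes the sphere without $\pm1$ into a flat cylinder. The arc $\gamma$ is simple, joins the two ends of this cylinder, and is asymptotically perpendicular to its closed geodesics. So the total rotation of $du(\dot\gamma)$ is zero. Since $P(1)=1$ and $P(-1)=(-1)^{g-1}$, the argument of $P$ changes along $\gamma$ by $(g-1)\pi$ modulo $2\pi$. Therefore $\ind b_g\equiv g-1\pmod 2$. All other indices vanish, and (\ref{par}) gives $\varphi\equiv(g-1)+g\equiv1$. \hfill$\square$

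\begin{lem}\label{hyp}
We have $\nu\le1$ on $\HH^{hyp}(2g-2)$ and $\nu\le2$ on $\HH^{hyp}(g-1,g-1)$.
\end{lem}

Proof. Let $\iota$ be the hyperelliptic involution and $\Sigma$ the set of zeros. We claim that every simple closed transversal $\gamma$ is isotopic to $\iota\gamma$ in $V\setminus\Sigma$, as an unoriented curve.

Suppose first that $\gamma$ is a closed geodesic of the flat metric. Since $\iota^*\omega=-\omega$, the geodesic $\iota\gamma$ is parallel to $\gamma$. So it is either equal to $\gamma$ or disjoint from it. In the second case $\gamma$ projects to a simple closed geodesic on the sphere $V/\iota$. The set $\Sigma$ projects to one point. The other cone points of the sphere are branch points, and they have angle $\pi$. By Gauss--Bonnet, the disc bounded by our geodesic and not containing the image of $\Sigma$ contains exactly two branch points. Its preimage is an annulus bounded by $\gamma$ and $\iota\gamma$.

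For general $\gamma$, take a collar swept by short vertical segments, and let $v$ be the vertical displacement from $\gamma$. Let $\chi(v)$ be a smooth nondecreasing function which is $0$ near the bottom of the collar and $1$ near the top. Put $\omega_s=\omega+is\,d\chi$ for $s\ge0$. The area form is multiplied by $1+s\chi'>0$, so these forms define a path of flat structures in the stratum. The path stays in the hyperelliptic component. Its involutions $\iota_s$ vary continuously, and hence are isotopic relative to $\Sigma$. For $\omega_s$, the collar develops into the region between the graph of a linear plus periodic function and its vertical translate by more than $s$. For large $s$ this region contains a straight line invariant under the period. Thus $\gamma$ is isotopic to a closed geodesic of $\omega_s$, and the claim follows.

Now let $\omega$ be of class $T^k$. Replace the $g+k$ curves by their geodesic representatives in the complete hyperbolic metric of $V\setminus\Sigma$. These representatives have the same intersection pattern, and by the claim each is invariant under $\iota$. The involution acts as $-1$ on $H_1(V)$, so it reverses each curve and has two fixed points on it. The curves have only $k$ intersection points. Hence they contain at least $2(g+k)-k=2g+k$ fixed points. The number of fixed points in $V\setminus\Sigma$ is $2g+1$ in the first case and $2g+2$ in the second. \hfill$\square$

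\sect{Section 4. Calculation of the Classes $T^k$.}

We use the operation of {\bf breaking up a zero} \cite[Section 4.2]{KZ}. A zero of order $m'+m''$ can be replaced by two zeros of orders $m'$ and $m''$, joined by a short horizontal saddle connection. The flat surface is changed only in an arbitrarily small disc. Choose this disc disjoint from a given canonical basis. Then the basis keeps its indices, and its transversal curves remain transversal.

\medskip
Proof of Theorem \ref{main}. The upper bounds are Lemmas \ref{obs} and \ref{hyp}. By Theorem \ref{inv}, it suffices to find one form of the stated class in each component. Lemma \ref{hypex} does this for the hyperelliptic components. So let $\CC\subset\HH(m_1,\dots,m_n)$ be non-hyperelliptic. Then $g\ge3$.

For $h\ge2$, Lemmas \ref{close} and \ref{leg} give a form $\Omega_h\in\HH(2h-2)$ of class $T^{h-1}$. Its parity is odd by Lemma \ref{obs}.

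\medskip
{\bf Case 1: (A) and (B) hold.} As long as the list of orders has more than three entries, replace the two smallest by their sum. This sum is at most $g-1$. Lemmas \ref{rat} and \ref{close} give a form of class $T^g$ with the resulting orders. Break up its zeros to recover $m_1,\dots,m_n$. The new form has class $T^g$. By Lemma \ref{hyp} it is not in a hyperelliptic component, and its parity, if defined, is $g$. So it lies in $\CC$.

\medskip
{\bf Case 2: the parity of $\CC$ is odd or undefined.} Break up the zero of $\Omega_g$ into zeros of orders $m_1,\dots,m_n$. We get a form of class $T^{g-1}$ whose parity, if defined, is odd. By Lemma \ref{hyp} it is not in a hyperelliptic component, except possibly for the stratum $\HH(2,2)$. The non-hyperelliptic component of $\HH(2,2)$ is already covered by Case 1.

\medskip
{\bf Case 3: the parity is even and $n\ge2$.} Here $g\ge4$. Put $2p=m_1$ and $2q=m_2+\dots+m_n$. Break up the zero of $\Omega_{g-1}$ into zeros of orders $2p-1$ and $2q-1$, and slit the surface along the short connection. Take a flat torus with a transversal basis, and make an equal slit in it away from this basis. Glue the two surfaces crosswise along the slits.

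Both orders increase by one, so the result lies in $\HH(2p,2q)$. The basis has gained a transversal pair. Therefore the class is $T^{g-1}$, and the sum (\ref{par}) has increased by $1$ and is now even. Break up the second zero into zeros of orders $m_2,\dots,m_n$. Since $g-1>2$, Lemma \ref{hyp} shows that the resulting form lies in $\CC$.

\medskip
{\bf Case 4: $\CC=\HH^{even}(2g-2)$, $g\ge4$.} Break up the zero of $\Omega_{g-1}$ into zeros of orders $1$ and $2g-5$. Slit the surface along the short horizontal connection, and identify the two ends of the slit. Glue a horizontal cylinder to the two resulting loops. There is now a single zero, with angle
$$4\pi+2\pi(2g-4)+2\pi=2\pi(2g-1).$$
The core $a_g$ of the cylinder is a transversal, so the class is $T^{g-2}$.

For $b_g$, take a small loop around the former simple zero which crosses the slit vertically, and insert a vertical segment through the cylinder. Its index is $\pm2$. The new pair adds $1$ to the sum (\ref{par}), so the parity is even. Since $g-2>1$, Lemma \ref{hyp} shows that the form lies in $\CC$. This completes the proof of Theorem \ref{main}. \hfill$\square$

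\medskip
{\bf Example: Genus 2 and 3.} In genus 2, every form in $\HH(1,1)$ has a TCB and no form in $\HH(2)$ has one. In genus 3, a TCB exists exactly on $\HH(1,1,1,1)$, $\HH(2,1,1)$ and the odd component of $\HH(2,2)$. We have $\nu=2$ on $\HH(3,1)$, on $\HH^{hyp}(2,2)$ and on the odd component of $\HH(4)$. Finally, $\nu=1$ on $\HH^{hyp}(4)$.

\sect{Section 5. Arbitrary Hamiltonian Foliations.}

Let $\alpha=dH$ be a smooth closed 1-form on $V$ with finitely many zeros; the Hamiltonian $H$ may be multivalued. We assume that each zero is a center (a local extremum of $H$) or a saddle, equal to $\re(z^mdz)$ in a suitable local coordinate. Denote by $U$ the set of points lying on closed transversals.

\begin{thm}\label{ham}
The set $U$ has finitely many components $U_j$. As a foliated surface, each $U_j$ is homeomorphic to the complement of a finite set in a compact Riemann surface $V_j$ foliated by $\re\omega_j=0$, where $\omega_j$ is holomorphic. The foliation $\alpha=0$ has a Transversal Canonical Basis if and only if the genera $g_j$ of the surfaces $V_j$ add up to $g$, and every $\omega_j$ satisfies {\rm(A)}, {\rm(B)} and {\rm(C)} with $g_j$ in place of $g$.
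\end{thm}

We need two classical facts; see \cite{Ma} and \cite[Chapter 14]{KH}.

(F1) For any flow on an oriented surface, the set of points lying on closed transversals is open and invariant. It contains every trajectory that meets a transversal segment at two different points.

(F2) For a closed form as above, the complement of the zeros and the saddle connections has finitely many components. Each component is either {\bf periodic} or {\bf minimal}. A periodic component is an annulus, or the whole torus, filled with closed leaves. In a minimal component, every half-leaf that does not end at a saddle is dense.

The next lemma is Calabi's argument \cite{C}.

\begin{lem}\label{cal}
Let $X$ be a continuous vector field on a closed oriented surface, and let $\Sigma$ be a finite set. Suppose that every point outside $\Sigma$ lies on a closed transversal missing $\Sigma$. Suppose also that near $\Sigma$ there is a smooth function $L$ with $dL(X)>0$ off $\Sigma$. Then there is a smooth closed form $\beta$, equal to $dL$ near $\Sigma$, such that $\beta(X)>0$ everywhere off $\Sigma$.
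\end{lem}

Proof. Extend $L$ to the whole surface. A closed transversal has a collar with a normal coordinate $v$ such that $dv(X)>0$. A step function $\chi(v)$ gives a closed form $\theta=d\chi$, supported in the collar, with $\theta(X)\ge0$ everywhere and $\theta(X)>0$ along the curve. The set of points outside $\Sigma$ where $dL(X)\le0$ is compact. So it is covered by finitely many of the sets $\{\theta_i(X)>0\}$. Take $\beta=dL+s\sum\theta_i$ with $s$ large. \hfill$\square$

\medskip
Proof of Theorem \ref{ham}. By (F1), $U$ contains every minimal component. A closed transversal that enters a periodic annulus crosses it completely. Hence $V\setminus U$ is a finite union of zeros, saddle connections and closures of periodic components. So there are finitely many $U_j$, each with finitely many ends. An end is either a puncture at a saddle or is bounded by a closed chain of saddle connections.

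In a collar of such an end, $H$ is single-valued and tends to a constant. At least one separatrix of a saddle on the chain runs into the collar. Otherwise the leaves in the collar would be closed, and a closed transversal through one of them would cross the chain, which lies outside $U$. The separatrices in the collar are alternately incoming and outgoing. Denote their number by $2m+2$, where $m\ge0$. Between two consecutive separatrices the leaves run along the chain. Thus the collar can be mapped homeomorphically, sector by sector, onto a punctured neighborhood of $0$, so that $\alpha$ becomes $\re(z^mdz)$. This map can be taken smooth near the outer boundary of the collar.

Fill in all the punctures. We obtain a closed surface $V_j$ with a smooth closed form $\alpha_j$. Apply Lemma \ref{cal} to a vector field tangent to its leaves, with $\Sigma$ the set of added points and $L=\operatorname{Im}z^{m+1}/(m+1)$. We get a closed form $\beta$ with $\alpha_j\wedge\beta>0$ off $\Sigma$. Then $\omega_j=\alpha_j+i\beta$ defines a complex structure in which it is holomorphic. The orders of its zeros are the positive numbers $m$ counted above.

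A curve along which $H$ is strictly monotone is a graph in every flow box. A system of such curves can therefore be smoothed without changing its crossings. It can also be moved off finitely many points. So transversal bases pass freely between $U_j$ and $V_j$.

Each pair of a TCB on $V$ lies in a single $U_j$. Each $U_j$ contains at most $g_j$ pairs, and $\sum g_j\le g$. Hence a TCB exists on $V$ exactly when $\sum g_j=g$ and every $\omega_j$ has a TCB. Now apply Theorem \ref{main}. \hfill$\square$

\sect{Section 6. Flows without an Invariant Measure.}

\begin{thm}\label{diss}
Let $X$ be a $C^1$ vector field on a closed oriented surface of genus $g\ge1$. Suppose that all its zeros are hyperbolic (saddles, sources or sinks), and that every saddle connection meets a closed transversal. Then $X$ has a Transversal Canonical Basis if and only if every nonseparating periodic trajectory meets a closed transversal.
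\end{thm}

Theorem 2 of \cite{N} is the case with no sources, sinks, periodic trajectories or saddle connections. Theorem \ref{diss} also decides the question for every Morse--Smale flow. For instance, a generic gradient flow has a TCB.

For the proof we use {\bf band surfaces}. Let $\pi$ be a permutation of $d$ letters. Take a rectangle ruled by vertical segments, and attach $d$ disjoint untwisted bands ruled by cross segments. The bands leave the right side in the order $1,\dots,d$ and return to the left side in the order given by $\pi$. We call all the ruling segments {\bf ties}. The resulting surface $N_\pi$ is determined up to a diffeomorphism preserving the ties. The $2d-2$ intervals between neighboring bands are the {\bf gaps}.

Suppose that $\pi$ is irreducible, that is, it preserves no proper initial segment $\{1,\dots,j\}$. Veech's zippered rectangles \cite{V1} (see also \cite{Y}) then give a nonempty open set of forms in a stratum, with marked points allowed, having the following property. Each of these flat surfaces becomes $N_\pi$, with vertical ties, when one removes an arbitrarily thin neighborhood of finitely many horizontal segments issuing from the zeros and marked points. A boundary circle of $N_\pi$ with $2m+2$ gaps corresponds to a zero of order $m$.

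\begin{lem}\label{band}
Let $\pi$ be irreducible, and let $N_\pi$ have genus $h$. Suppose that every boundary circle has two or four gaps. Then $N_\pi$ contains $h$ disjoint pairs of simple closed curves transversal to the ties, each pair crossing exactly once.
\end{lem}

Proof. The forms just described have only simple zeros and marked points. By Theorem \ref{main} (trivially, if $h=1$) they have a TCB, which we move off the marked points. By Lemma \ref{dense}, some form in the open set has a TCB missing all the horizontal segments in question. This basis lies in $N_\pi$. \hfill$\square$

\medskip
Proof of Theorem \ref{diss}. A nonseparating periodic trajectory has nonzero intersection number with some cycle of any canonical basis. This proves necessity. Assume now that every nonseparating periodic trajectory meets a closed transversal.

\medskip
{\bf Step 1: Removal of the separating periodic trajectories.} Let $Z$ be the set of nonsingular points that lie on no closed transversal. Consider a nonperiodic trajectory. If one of its limit sets contains a nonsingular point, it is outside $Z$ by (F1). If it tends to a source or a sink, it meets a small transversal circle. Otherwise it is a saddle connection, and it is outside $Z$ by hypothesis. A separating periodic trajectory meets no closed transversal, since all the crossings would have the same sign. So $Z$ is exactly the union of the separating periodic trajectories.

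The set $Z$ does not accumulate at a source or a sink. It does not accumulate at a saddle either, because trajectories near a saddle pass near its separatrices, which lie in the open set of (F1). Hence $Z$ is compact. By (F1), a trajectory in $Z$ meets a transversal segment at most once. So the trajectories of $Z$ near a given one are fixed points of its return map. Consequently $Z$ is covered by finitely many closed annuli bounded by trajectories of $Z$; an annulus may reduce to one trajectory.

Cut $V$ along these boundary trajectories. They are separating, so the genera of the pieces add up to $g$. Let $W$ be the interior of a piece of positive genus. Then $W$ misses $Z$. Near a boundary trajectory the return map has no fixed points in $W$, since these would give separating periodic trajectories. So the nearby trajectories spiral, and there is a closed transversal parallel to the boundary.

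Replace the collar between this transversal and the boundary by a disc containing one hyperbolic source or sink. The flow identifies the collar with the punctured disc, and this identification preserves transversality. Doing this at every boundary circle, we get a closed surface on which every nonsingular point lies on a closed transversal. A TCB on this surface gives transversal pairs in $W$. We may therefore assume that $Z$ is empty.

\medskip
{\bf Step 2: An auxiliary Hamiltonian foliation.} Let $\Sigma$ be the set of zeros of $X$. Near a hyperbolic zero there is a nondegenerate quadratic function $L$ with $dL(X)>0$ off the zero. Lemma \ref{cal} gives a closed Morse form $\beta$ with $\beta(X)>0$ off $\Sigma$. Its leaves are transversal to $X$.

Every class in $H^1(V,\Sigma;\mathbb R)$ is represented by a closed form vanishing near $\Sigma$. Adding a small form of this kind, we arrange that no nonzero element of $H_1(V,\Sigma;\mathbb Z)$ has zero period. Then every saddle connection of $\beta$ is a loop, and all loops and closed leaves are separating. Apply (F2). The periodic components are planar, and so are small neighborhoods of the saddles together with their loops. All the curves along which these pieces meet are separating. Hence the genera of the minimal components add up to $g$.

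\medskip
{\bf Step 3: The basis in a minimal component.} In a minimal component $D$ of $\beta$, choose a short arc $I$ of a trajectory of $X$. Choose its endpoints on two different leaves of $\beta$ which are not separatrices. Follow every separatrix in $D$ from its saddle until it first meets the interior of $I$. Follow the leaves through the endpoints of $I$ in the same way, in both directions. These arcs and $I$ cut $D$ into finitely many strips. The first return map to $I$ is an interval exchange. It is minimal, so its permutation $\pi$ is irreducible.

Take a thin flow box of $X$ around $I$. Add a thin band along one leaf of each strip, ruled by short arcs of trajectories of $X$. This embeds $N_\pi$ in $D$, with the ties on trajectories of $X$. Its complement in $D$ consists of discs and collars of the ends, so $N_\pi$ has the same genus as $D$. Each boundary circle of $N_\pi$ surrounds one of the following:
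\begin{itemize}
\item a saddle without loops, with its four separatrices, which gives four gaps;
\item a saddle with one loop, with its two other separatrices, which gives two gaps;
\item the leaf arc through an endpoint of $I$, which gives two gaps.
\end{itemize}
A saddle with two loops does not occur here, since all leaves near it are closed.

Lemma \ref{band} now gives as many pairs transversal to $X$ as the genus of $D$. Over all minimal components we obtain $g$ disjoint pairs, and they form a TCB. \hfill$\square$

\begin{rem}\rm
Condition (A) depends on the Hamiltonian structure. Take $g\ge2$ disjoint one-holed tori in $V$, each with a linear flow and a transversal basis. Place one standard saddle of order $2g-2$ in their complement. Its index is $2-2g$, so the field extends over $V$ with no further zeros. This flow has a TCB and violates (A).
\end{rem}

{\bf Problem.} Find the criterion for non-Hamiltonian flows that have degenerate zeros, or saddle connections meeting no closed transversal. These flows are not covered by our theorems, and the last remark shows that the answer for them is different.

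\end{document}
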